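# Analytic well-posedness for magnetoviscoelastic fluids without maximal $L_p$-regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Shao and Simonett proved that the three-dimensional magnetoviscoelastic system is locally well posed in time-weighted $L_p$–$L_q$ spaces, with solutions that are analytic in space and time. We give a direct proof for the same data and exponents. The only results on differential equations that we quote are the Helmholtz decomposition and the classical resolvent estimates for the Laplace and Stokes operators. Cauchy's formula reduces the Landau–Lifshitz operator to the scalar Laplacian. One contraction, in a space of functions holomorphic in time, then gives existence and both kinds of analyticity.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^3$ be a bounded connected $C^3$ domain. Let $\mu_s,\kappa,\alpha>0$ and $\beta\in\mathbb R$, and put $a(m)h=\alpha h-\beta\,m\times h$. The unknowns are $z=(u,F,m)$, with values in $\mathbb R^3\times\mathbb R^{3\times3}\times\mathbb R^3$, and the pressure $\Pi$. The system is

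$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-\mu_s\Delta u+\nabla\Pi&=\nabla\cdot(FF^{\mathsf T}-\nabla m\odot\nabla m),\qquad \nabla\cdot u=0,\\
\partial_tF+u\cdot\nabla F-\kappa\Delta F&=(\nabla u)^{\mathsf T}F,\\
\partial_tm+u\cdot\nabla m-a(m)\Delta m&=\alpha|\nabla m|^2m,\\
(u,F,\partial_\nu m)|_{\partial\Omega}&=0,\qquad z(0)=z_0=(u_0,F_0,m_0).
\end{aligned}\tag{1}
$$

Here $(\nabla u)_{ij}=\partial_iu_j$ and $(\nabla m\odot\nabla m)_{ij}=\partial_im\cdot\partial_jm$. We normalize $\int_\Omega\Pi=0$.

Fix $p,q\in(1,\infty)$ and $\frac12+\frac1p+\frac3{2q}<\mu\le1$. Then $q>3$ and

$$\sigma:=\tfrac12+\tfrac3{2q}\;<\;\theta:=\mu-\tfrac1p\;<\;1 .$$

Write $f\in L_{p,\mu}$ if $t^{1-\mu}f\in L_p$. Let $L^q_\sigma$ be the space of fields in $L^q(\Omega)$ that annihilate $\nabla W^{1,q'}(\Omega)$. Set

$$
\begin{aligned}
X_0&=L^q_\sigma\times L^q\times L^q,\\
X_1&=\{z\in X_0\cap W^{2,q}:\ (u,F,\partial_\nu m)|_{\partial\Omega}=0\},\\
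X_\gamma&=\{z\in X_0\cap B^{2\theta}_{qp}:\ (u,F,\partial_\nu m)|_{\partial\Omega}=0\},\\
\mathbb E(T)&=\{z\in L_{p,\mu}(0,T;X_1):\ \partial_tz\in L_{p,\mu}(0,T;X_0)\}.
\end{aligned}
$$

The first three norms are denoted by $\|\cdot\|_0$, $\|\cdot\|_1$ and $\|\cdot\|_\gamma$.

**Theorem** (Du–Shao–Simonett [6, Theorem 2.5]). *For every real $z_0\in X_\gamma$, system (1) has a solution $(z,\Pi)$ on a maximal interval $[0,T_+)$, $T_+>0$, with the following properties.*

- *(a) For each $T<T_+$, it is the unique solution with $z\in\mathbb E(T)$ and $\nabla\Pi\in L_{p,\mu}(0,T;L^q)$.*
- *(b) $z\in C([0,T_+);X_\gamma)$. If $T_+<\infty$, then $\|z(t)\|_\gamma\to\infty$ as $t\to T_+$.*
- *(c) $z\in C^\omega((0,T_+);X_1)$ and $(z,\Pi)\in C^\omega((0,T_+)\times\Omega;\mathbb R^{16})$.*
- *(d) If $|m_0|\equiv1$, then $|m|\equiv1$, and $m$ solves the Landau–Lifshitz–Gilbert equation*
$$\partial_tm+u\cdot\nabla m=-\alpha\,m\times(m\times\Delta m)-\beta\,m\times\Delta m .$$

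### Previous work

In two dimensions, weak solutions were constructed in [5] and local strong solutions in [10]. The proof in [6] is the only proof of the theorem that I know. It rests on maximal $L_p$-regularity, as does the non-isothermal extension [7]. The recent energy method of [15] treats a related system on the whole space, with data in $L^2$-based Sobolev spaces.

There are also general quasilinear theories that avoid maximal $L_p$-regularity. They first construct non-autonomous evolution operators [2, 13] or develop optimal Hölder regularity [11]. We need neither.

### What is new

The contribution is the proof. Maximal regularity is normally needed because $\int^t\|Le^{(t-s)L}\|\,ds$ diverges. If the forcing term is holomorphic in time, Cauchy's estimate removes this divergence. The theorem asserts analyticity anyway, so we look for a holomorphic solution from the start.

The argument in [6] applies several general theories from the monograph [14]. They are replaced here as follows.

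| Step | In [6] | Here |
|---|---|---|
| Stokes and heat operators | Maximal $L_p$-regularity | Resolvent estimates only |
| The operator $a(m_0)\Delta$ | Maximal regularity for variable-coefficient elliptic boundary value systems [14, Thm. 6.3.2] | One contour integral, with no localization or Lopatinskii–Shapiro condition (Lemma 1) |
| Existence and time analyticity | Two abstract theorems [14, Thms. 5.1.1, 5.2.1] | One integral estimate and one contraction (Lemma 2, Proposition 3) |
| Space-time analyticity | A reference to the parameter trick, which uses maximal regularity and the implicit function theorem | The same contraction, after a change of variables (Section 6) |

Several ideas are borrowed. Complex time is classical for the Navier–Stokes equations [12]. Weighting by the distance to the boundary goes back to Nagumo's proof of the Cauchy–Kovalevskaya theorem; see [18]. The translations in Section 6 come from the parameter trick of Angenent [4] and Escher–Prüss–Simonett [8]. The triangular structure of the linear part and the short proof of (d) are from [6].

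## 2. Preliminaries

All spaces are complexified, and products such as $|\nabla m|^2$ are extended bilinearly. Put $Y=C^1(\overline\Omega;\mathbb C^{15})$. We quote three groups of standard facts.

**(Q1) The Laplace and Stokes operators.** There is a bounded projection $P$ of $L^q$ onto $L^q_\sigma$ with kernel $\nabla W^{1,q}$ [16].

Let $1<r<\infty$ and $\vartheta<\pi$. Let $D$ be the Dirichlet or Neumann Laplacian in $L^r$, or the no-slip Stokes operator $P\Delta$ in $L^r_\sigma$, with its usual domain in $W^{2,r}$. For $|\arg\lambda|\le\vartheta$ and $|\lambda|$ large, $\lambda-D$ is bijective and [1, 9]

$$N_r(w):=|\lambda|\,\|w\|_{L^r}+|\lambda|^{1/2}\|\nabla w\|_{L^r}+\|w\|_{W^{2,r}}\le C\|(\lambda-D)w\|_{L^r}.$$

**(Q2) Generation** [11, §2.1]. Let $L\in\mathcal L(X_1,X_0)$. Suppose that for $\operatorname{Re}\lambda\ge\lambda_0$ the operator $\lambda-L$ is bijective and

$$|\lambda|\,\|z\|_0+\|z\|_1\le C\|(\lambda-L)z\|_0.\tag{2}$$

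Then $L$ generates a strongly continuous holomorphic semigroup. There are $\varepsilon\in(0,\frac12]$ and $C'$, depending only on $\lambda_0$, $C$ and $\|L\|$, such that

$$\|e^{tL}\|_{0\to0}+\|e^{tL}\|_{1\to1}+|t|\,\|e^{tL}\|_{0\to1}\le C'
\qquad(|\operatorname{Im}t|\le2\varepsilon\operatorname{Re}t,\ 0<|t|\le1).\tag{3}$$

**(Q3) Function spaces.** We have $X_\gamma=(X_0,X_1)_{\theta,p}$; see [3, Theorem 3.4], [17, §4.3.3] and [2]. The trace theorem gives $\mathbb E(T)\hookrightarrow C([0,T];X_\gamma)$ [14, Theorem 3.4.8]. The Sobolev and Gagliardo–Nirenberg inequalities give

$$X_\gamma\hookrightarrow Y,\qquad \|z\|_Y\le C\|z\|_0^{1-\sigma}\|z\|_1^\sigma .$$

**Removing the pressure.** Note that $\nabla\cdot(\nabla m\odot\nabla m)=(\nabla m)\Delta m+\frac12\nabla|\nabla m|^2$. With $\mathbb P=\operatorname{diag}(P,I,I)$, system (1) therefore becomes

$$\partial_tz=\mathbb P\big[A(z,\nabla z)\Delta z+g(z,\nabla z)\big],\qquad z(0)=z_0,\tag{4}$$

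where $A$ and $g$ are the polynomials

$$A=\begin{pmatrix}\mu_s&0&-\nabla m\\0&\kappa&0\\0&0&a(m)\end{pmatrix},\qquad
g=\begin{pmatrix}\nabla\cdot(FF^{\mathsf T})-u\cdot\nabla u\\(\nabla u)^{\mathsf T}F-u\cdot\nabla F\\ \alpha|\nabla m|^2m-u\cdot\nabla m\end{pmatrix}.$$

Conversely, a solution $z\in\mathbb E(T)$ of (4) solves (1) with exactly one normalized pressure, given by

$$\nabla\Pi=(I-P)\big[\mu_s\Delta u-u\cdot\nabla u+\nabla\cdot(FF^{\mathsf T}-\nabla m\odot\nabla m)\big].\tag{5}$$

Since $z$ is bounded in $Y$, we have $\|\nabla\Pi\|_{L^q}\le C\|z\|_1$. Hence $\nabla\Pi\in L_{p,\mu}(0,T;L^q)$, and it suffices to study (4).

## 3. The frozen operator

In Sections 3 and 4, $z_0$ is real and $\|z_0\|_\gamma\le R$. Constants depend on $z_0$ only through $R$. Put

$$L=\mathbb P\,A(z_0,\nabla z_0)\Delta\in\mathcal L(X_1,X_0).$$

**Lemma 1.** *The operator $L$ satisfies the hypothesis of (Q2).*

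*Proof.* We first treat the last diagonal entry. The matrix $a=a(m_0(x))$ has eigenvalues $\alpha$ and $\alpha\pm i\beta|m_0(x)|$. Choose a rectangular contour $\Gamma\subset\{\operatorname{Re}\zeta>0\}$, depending only on $R$, that surrounds all of them at distance at least $\alpha/2$. The matrices $Q_\zeta=(\zeta-a)^{-1}$, $\zeta\in\Gamma$, are bounded in $C^1(\overline\Omega)$, and

$$\frac1{2\pi i}\oint_\Gamma Q_\zeta\,d\zeta=I .$$

Let $\operatorname{Re}\lambda$ be large. Suppose that $h\in W^{2,q}$, $\partial_\nu h=0$ and $(\lambda-a\Delta)h=f$. Given $\psi$ with $\|\psi\|_{L^{q'}}\le1$, solve componentwise

$$(\lambda-\zeta\Delta)w_\zeta=\psi,\qquad\partial_\nu w_\zeta=0 .$$

By (Q1), $w_\zeta$ is holomorphic in $\zeta$ on and inside $\Gamma$, and $N_{q'}(w_\zeta)\le C$ there. Write $\langle v,w\rangle=\int_\Omega v\cdot w$ and sum over $j$. Two integrations by parts give

$$\langle Q_\zeta h,\psi\rangle=\langle Q_\zeta(\lambda-\zeta\Delta)h,w_\zeta\rangle+\zeta\langle(\partial_jQ_\zeta)h,\partial_jw_\zeta\rangle-\zeta\langle(\partial_jQ_\zeta)\partial_jh,w_\zeta\rangle .$$

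Here $Q_\zeta(\lambda-\zeta\Delta)h=Q_\zeta f-\Delta h$. Now integrate over $\Gamma$. The left side gives $2\pi i\langle h,\psi\rangle$. The only second-order term is $\oint_\Gamma\langle\Delta h,w_\zeta\rangle\,d\zeta$, and it vanishes by Cauchy's theorem. Taking the supremum over $\psi$, we get

$$|\lambda|\,\|h\|_{L^q}\le C\big(\|f\|_{L^q}+|\lambda|^{1/2}\|h\|_{L^q}+\|\nabla h\|_{L^q}\big).$$

Since $\Delta h=a^{-1}(\lambda h-f)$, (Q1) now yields

$$N_q(h)\le C\big(|\lambda|\,\|h\|_{L^q}+\|f\|_{L^q}\big)\le C\|f\|_{L^q}+C|\lambda|^{-1/2}N_q(h).$$

Thus $N_q(h)\le C\|f\|_{L^q}$ for large $\operatorname{Re}\lambda$. In particular, $\lambda-a\Delta$ is injective on the Neumann domain. It is the sum of the isomorphism $a(\lambda-\Delta)$ and the compact operator $\lambda(I-a)$, so it is bijective.

To solve $(\lambda-L)z=(f_1,f_2,f_3)$, first find $m$ as above. Then use (Q1) to solve

$$(\lambda-\kappa\Delta)F=f_2,\qquad(\lambda-\mu_sP\Delta)u=f_1-P\big((\nabla m_0)\Delta m\big).$$

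This gives bijectivity and (2). ∎

We record three consequences, for $t$ as in (3). By Gagliardo–Nirenberg,

$$\|e^{tL}\|_{X_0\to Y}\le C|t|^{-\sigma}.\tag{6}$$

Let $K(s)=\inf_{y\in X_1}(\|z_0-y\|_0+s\|y\|_1)$. By (3), $|t|\,\|e^{tL}z_0\|_1\le CK(|t|)$. By the definition of $(X_0,X_1)_{\theta,p}$, the norm of $s^{-\theta}K(s)$ in $L_p(ds/s)$ is at most $C$. As $K$ is increasing, also $K(s)\le Cs^\theta$. Hence

$$\|e^{tL}z_0\|_1\le C|t|^{\theta-1},\qquad t^{1-\theta}\|e^{tL}z_0\|_1\in L_p\big((0,1),dt/t\big).\tag{7}$$

Finally, integrate $Le^{sL}z_0=e^{sL/2}Le^{sL/2}z_0$ from $0$ to $t$. By (6) and (7),

$$\|e^{tL}z_0-z_0\|_Y\le C|t|^{\theta-\sigma}.\tag{8}$$

## 4. A contraction in complex time

For $0<T\le\frac12$, consider the triangle

$$S_T=\{t\in\mathbb C:\ 0<\operatorname{Re}t<T,\ |\operatorname{Im}t|<\varepsilon\operatorname{Re}t\}.$$

Put $d(t)=d_T(t)=\operatorname{dist}(t,\partial S_T)$, and note that $d(t)\le\operatorname{Re}t$.

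We carry along a parameter $\xi$ in an open ball $\Xi\subset\mathbb C^3$ centred at $0$. It is needed only in Section 6, and we usually omit it from the notation. Let $\mathcal H_T$ be the Banach space of holomorphic maps $f:S_T\times\Xi\to X_0$ with

$$[f]_T=\sup_{t,\xi}\,d(t)^{1-\theta}\|f(t,\xi)\|_0<\infty .$$

Put $\mathcal If(t)=\int_0^te^{(t-s)L}f(s)\,ds$, where the integral is along the segment.

**Lemma 2.** *For $f\in\mathcal H_T$, the map $\mathcal If:S_T\times\Xi\to X_1$ is holomorphic. With $C$ independent of $T$,*

$$\|\mathcal If(t)\|_Y\le C|t|^{\theta-\sigma}[f]_T,\qquad\|\mathcal If(t)\|_1\le C\,d(t)^{\theta-1}[f]_T .$$

*Proof.* Let $[f]_T=1$. Since $d(\tau t)\ge\tau d(t)$ for $0<\tau\le1$, the integral

$$\mathcal If(t)=t\int_0^1e^{(1-\tau)tL}f(\tau t)\,d\tau$$

converges and is holomorphic with values in $X_0$.

Write $t=t_1+it_2$. We replace the segment by the parabola

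$$s(\tau)=\tau t_1+i\tau^2t_2,\qquad0\le\tau\le1 .$$

Cauchy's theorem permits this: between the two paths, $t-s$ lies in the sector of (3), and for fixed $t$ the integrand is $O(|s|^{\theta-1})$. On the parabola,

$$|s'(\tau)|\le2t_1,\qquad(1-\tau)t_1\le|t-s|\le2(1-\tau)t_1,\qquad d(s)\ge\tfrac\varepsilon2\,\tau(1-\tau)t_1 .$$

By (6),

$$\|\mathcal If(t)\|_Y\le Ct_1^{\theta-\sigma}\int_0^1\tau^{\theta-1}(1-\tau)^{\theta-\sigma-1}\,d\tau .$$

The integral is finite because $\theta>\sigma$. This proves the first bound.

For the second, split the path at $s_*=s(1-\eta)$, where $\eta=d(t)/(4t_1)$. By (3), the part before $s_*$ has $X_1$-norm at most

$$Ct_1^{\theta-1}\int_0^{1-\eta}\tau^{\theta-1}(1-\tau)^{\theta-2}\,d\tau\le C(t_1\eta)^{\theta-1}\le C\,d(t)^{\theta-1}.$$

The remaining arc ends at $t$ and has length at most $d(t)/2$. On it, $\|f\|_0\le Cd(t)^{\theta-1}$, and Cauchy's estimate gives $\|f'\|_0\le Cd(t)^{\theta-2}$. Let $v$ be the integral over this arc. Integrating by parts and using that $L$ is closed, we get $v\in X_1$ and

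$$Lv=e^{(t-s_*)L}f(s_*)-f(t)+\int_{s_*}^te^{(t-s)L}f'(s)\,ds .$$

Hence $\|v\|_1\le C(\|v\|_0+\|Lv\|_0)\le Cd(t)^{\theta-1}$, which proves the second bound.

So $\mathcal If$ is holomorphic in $X_0$ and locally bounded in $X_1$. Since $X_1$ is reflexive, $X_0'$ is dense in $X_1'$. Therefore $\mathcal If$ is weakly holomorphic, and hence holomorphic, in $X_1$. ∎

**Proposition 3.** *Let $\mathcal A$ and $\mathcal G$ be holomorphic maps from*

$$\{t\in\mathbb C:|t|<1\}\times\Xi\times\{w\in Y:\|w-z_0\|_Y<1\}$$

*to $\mathcal L(X_1,X_0)$ and $X_0$, respectively. Assume that they are real for real arguments, bounded by $C_0$, and $C_0$-Lipschitz in $(t,w)$. Assume also that $\mathcal A(0,\xi,z_0)=L$.*

*Then there are $T=T(R,C_0)>0$ and a holomorphic map $w:S_T\times\Xi\to X_1$, real for real arguments, such that each $w(\cdot,\xi)$ belongs to $\mathbb E(T)$ and solves*

$$\partial_tw=\mathcal A(t,\xi,w)w+\mathcal G(t,\xi,w),\qquad w(0)=z_0 .$$

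*Proof.* Let $\delta=\min(\theta-\sigma,1-\theta)>0$. For $f$ in the closed unit ball of $\mathcal H_T$, put $w_f=e^{tL}z_0+\mathcal If$. By (7), (8) and Lemma 2,

$$\|w_f-z_0\|_Y\le C|t|^\delta,\qquad\|w_f\|_1\le Cd^{\theta-1}.$$

For small $T$ we may therefore define the holomorphic function

$$\Psi f=\big(\mathcal A(t,\xi,w_f)-L\big)w_f+\mathcal G(t,\xi,w_f).$$

We have $\|\mathcal A(t,\xi,w_f)-L\|\le CT^\delta$. Hence $\|\Psi f\|_0\le C(T^\delta d^{\theta-1}+1)$, and

$$\|\Psi f-\Psi\tilde f\|_0\le CT^\delta\|\mathcal I(f-\tilde f)\|_1+Cd^{\theta-1}\|\mathcal I(f-\tilde f)\|_Y .$$

Multiply by $d^{1-\theta}$ and use Lemma 2 again:

$$[\Psi f]_T\le CT^\delta,\qquad[\Psi f-\Psi\tilde f]_T\le CT^\delta[f-\tilde f]_T.\tag{9}$$

For small $T$, the map $\Psi$ is thus a contraction of the unit ball. Its fixed point $f$ is real for real arguments, since the iterates of $0$ are. The function $w=w_f$ is holomorphic in $X_1$. By Duhamel's formula it satisfies $\partial_tw=Lw+f$ and $w(0)=z_0$. As $f=\Psi f$, this is the required equation.

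It remains to check integrability at $t=0$. Let $0<t\le T/2$. Since $d_{2t}\le d_T$, the restriction of $f$ to $S_{2t}$ is a fixed point of $\Psi$ in the unit ball of $\mathcal H_{2t}$. So (9) gives $[f]_{2t}\le Ct^\delta$. Since $d_{2t}(t)\ge\varepsilon t/2$, Lemma 2 gives

$$t^{1-\theta}\|\mathcal If(t)\|_1\le Ct^\delta .$$

Together with (7), this shows that $t^{1-\theta}\|w(t)\|_1\in L_p((0,T/2),dt/t)$. That is exactly the statement $w\in L_{p,\mu}(0,T/2;X_1)$. The equation gives $\|\partial_tw\|_0\le C(1+\|w\|_1)$, so $w\in\mathbb E(T/2)$. Finally, rename $T/2$ as $T$. ∎

## 5. The maximal solution

**Local existence.** Apply Proposition 3 with

$$\mathcal A=\mathbb PA(w,\nabla w)\Delta,\qquad\mathcal G=\mathbb Pg(w,\nabla w).$$

These are continuous polynomials in $w\in Y$, so the hypotheses hold with $C_0=C_0(R)$. We obtain a solution of (4) in $\mathbb E(T_R)$ that is analytic on $(0,T_R)$ with values in $X_1$. The time $T_R>0$ depends only on $R$.

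**Uniqueness.** Let $z,\tilde z\in\mathbb E(T)$ be real solutions with the same initial value, and put $Z=(v,G,h)=z-\tilde z$. Both solutions are bounded in $C^1(\overline\Omega)$ and absolutely continuous in time with values in $L^2$. Hence, pointwise,

$$
\begin{aligned}
|g(z,\nabla z)-g(\tilde z,\nabla\tilde z)|&\le C(|Z|+|\nabla Z|),\\
|\nabla m\odot\nabla m-\nabla\tilde m\odot\nabla\tilde m|&\le C|\nabla h|,\\
\big(a(m)\partial_jm-a(\tilde m)\partial_j\tilde m\big)\cdot\partial_jh&\ge\alpha|\nabla h|^2-C|h||\nabla h| .
\end{aligned}
$$

Also $a(m)\Delta m=\partial_j(a(m)\partial_jm)$, because $\partial_jm\times\partial_jm=0$.

Test the difference of the equations (1) with $(v,G,kh)$, where $k\ge1$. The pressure and the boundary terms drop out. For $E=\frac12\int(|v|^2+|G|^2+k|h|^2)$ we get

$$E'+\int\big(\mu_s|\nabla v|^2+\kappa|\nabla G|^2+k\alpha|\nabla h|^2\big)\le C\int|\nabla v||\nabla h|+Ck\int|Z|\big(|Z|+|\nabla Z|\big),$$

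with $C$ independent of $k$. Fix $k$ so large that the first term on the right is at most half of the integral on the left. Young's inequality then gives $E'\le C'E$. Since $E(0)=0$, we get $z=\tilde z$.

**Continuation.** Let $T_+$ be the supremum of all $T$ for which a solution in $\mathbb E(T)$ exists. By uniqueness, these solutions define a single solution $z$ on $[0,T_+)$. It is continuous in $X_\gamma$ by (Q3).

Suppose that $t_0<T_+$ and $\|z(t_0)\|_\gamma\le R$. The shift $z(t_0+\cdot)$ lies in $\mathbb E(T)$ for $T<T_+-t_0$. It therefore agrees with the local solution starting from $z(t_0)$, wherever both are defined. If $t_0+T_R>T_+$, that local solution would extend $z$ past $T_+$. Hence $t_0+T_R\le T_+$. This proves (a) and (b).

Given $t_*\in(0,T_+)$, take $R=\max_{[0,t_*]}\|z\|_\gamma$ and choose $t_0\in[0,t_*)$ with $t_*-t_0<T_R$. The same comparison shows that $z$ is analytic near $t_*$ with values in $X_1$. This is the first half of (c).

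**The constraint.** Let $|m_0|\equiv1$ and put $\varphi=|m|^2-1$. Multiplying the equation for $m$ by $2m$ gives

$$\partial_t\varphi+u\cdot\nabla\varphi-\alpha\Delta\varphi=2\alpha|\nabla m|^2\varphi,\qquad\partial_\nu\varphi=0,\qquad\varphi(0)=0 .$$

Thus $\frac d{dt}\int\varphi^2\le4\alpha\|\nabla m\|_{L^\infty}^2\int\varphi^2$, and so $\varphi=0$. It follows that $m\cdot\Delta m=-|\nabla m|^2$, whence $-m\times(m\times\Delta m)=\Delta m+|\nabla m|^2m$. This proves (d).

## 6. Analyticity in space and time

Fix $(t_*,x_*)\in(0,T_+)\times\Omega$. We translate the solution near $x_*$ by $t\xi$ and apply Proposition 3 with the parameter $\xi$.

**The change of variables.** Choose a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $x_*$. For small $b\in\mathbb R^3$, the map $\phi_b(x)=x+\chi(x)b$ is a diffeomorphism of $\Omega$ that is the identity near $\partial\Omega$. Its Jacobian matrix is $J_b=I+b\otimes\nabla\chi$. With $\nabla^b=J_b^{-\mathsf T}\nabla$, the chain rule reads $(\nabla\psi)\circ\phi_b=\nabla^b(\psi\circ\phi_b)$.

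To keep the velocity solenoidal, we use the Piola transform

$$V_bu=(\det J_b)J_b^{-1}(u\circ\phi_b).$$

Put $H_b=(\det J_b)J_b^{-1}J_b^{-\mathsf T}$. Substitution and the chain rule give

$$\int V_bu\cdot\nabla(\psi\circ\phi_b)=\int u\cdot\nabla\psi,\qquad V_b\nabla\psi=H_b\nabla(\psi\circ\phi_b).$$

By the first identity, $V_b$ maps $L^q_\sigma$ onto itself. So $P_b=V_bPV_b^{-1}$ is the identity on $L^q_\sigma$. By the second identity, $P_b$ vanishes on $H_b\nabla W^{1,q}$. Thus $P_b[P+H_b(I-P)]=P$, that is,

$$P_b=P\big[I+(H_b-I)(I-P)\big]^{-1}.\tag{10}$$

Since $H_0=I$, the inverse is a Neumann series for small $b$. Formula (10) extends $P_b\in\mathcal L(L^q,L^q_\sigma)$ holomorphically to small $b\in\mathbb C^3$.

**The transformed equation.** Put

$$M_b=\operatorname{diag}\big((\det J_b)J_b^{-1},I,I\big),\qquad\mathbb P_b=\operatorname{diag}(P_b,I,I).$$

For small real $\xi$ and $0\le t\le T\le1$, set

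$$b=t\xi,\qquad\hat w(t)=z(t)\circ\phi_b,\qquad w=M_b\hat w .$$

The map $z\mapsto w$ is a bijection of $\mathbb E(T)$ that preserves initial values. By the chain rule,

$$\partial_tw=M_b\big((\partial_tz)\circ\phi_b\big)+\Lambda w,\qquad
\Lambda w=(\partial_tM_{t\xi})\hat w+\chi M_b(\xi\cdot\nabla^b)\hat w .$$

Both $\partial_tw$ and $M_b((\partial_tz)\circ\phi_b)$ lie in $X_0$, so $\Lambda w=\mathbb P\Lambda w$. Hence $z$ solves (4) if and only if $w(0)=z_0$ and

$$\partial_tw=\mathcal A(t,\xi,w)w+\mathcal G(t,\xi,w),\tag{11}$$

where, with $\hat w=M_b^{-1}w$,

$$\mathcal A=\mathbb P_bM_b\,A(\hat w,\nabla^b\hat w)\,(\nabla^b\!\cdot\nabla^b)\,M_b^{-1},\qquad
\mathcal G=\mathbb P_bM_b\,g(\hat w,\nabla^b\hat w)+\mathbb P\Lambda w .$$

These are continuous polynomials in $w\in Y$. Apart from the projections, their coefficients are polynomials in $t$, $\xi$, $(1+t\xi\cdot\nabla\chi)^{-1}$, $\chi$ and derivatives of $\chi$. By (10), they are therefore holomorphic for $|t|<2$ and $\xi$ in a small complex ball $\Xi$, and uniformly bounded there for bounded $w$. They are real for real arguments, and $\mathcal A(0,\xi,z_0)=L$. So Proposition 3 applies to (11), with a time $T$ that depends only on $R$ and $\chi$.

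**Conclusion.** Take $R=\max_{[0,t_*]}\|z\|_\gamma$. As in Section 5, we may restart at a time close to $t_*$, and so assume that $t_*<T$.

Let $w(t,\xi)$ be the holomorphic solution of (11) given by Proposition 3. For real $\xi$, undoing the change of variables gives a solution of (4) in $\mathbb E(T)$. By uniqueness, it is $z$. Since $\phi_b(x_*)=x_*+b$ and $M_b(x_*)=I$, we have $w(t,\xi)(x_*)=z(t,x_*+t\xi)$. Thus, near $(t_*,x_*)$,

$$z(t,x)=w\Big(t,\frac{x-x_*}{t}\Big)(x_*).$$

Evaluation at $x_*$ is continuous on $X_1$, so the right side is analytic in $(t,x)$.

The first equation of (1) now shows that $\nabla\Pi$ is analytic in $(t,x)$. By (5) and Poincaré's inequality, $z\mapsto\Pi$ is a continuous polynomial map from $X_1$ to $W^{1,q}\hookrightarrow C(\overline\Omega)$. Hence $t\mapsto\Pi(t,x_*)$ is analytic. Therefore

$$\Pi(t,x)=\Pi(t,x_*)+\int_0^1(x-x_*)\cdot\nabla\Pi\big(t,x_*+\tau(x-x_*)\big)\,d\tau$$

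is analytic near $(t_*,x_*)$. This proves (c) and completes the proof of the theorem. ∎
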